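\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\6}{\partial}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathsf K}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Supersymmetry and Hodge theory on\\[2mm]
hypercomplex manifolds without HKT-metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact hypercomplex Hermitian manifold, and $\Omega$ its $(2,0)$-form. Verbitsky proved a Lefschetz theorem for the cohomology of $\K^{1/2}$ under the HKT-condition $\6\Omega=0$. We prove it assuming only that $\6\Omega$ is $\6\6_J$-exact. We also obtain the $\6\6_J$-lemma and the mixed Hodge--Riemann relations, all with coefficients in any Hermitian hyperholomorphic bundle. The proof uses three Dirac operators which satisfy the supersymmetry relations if and only if $\6\6_J\Omega=0$. The new hypothesis is strictly weaker: we construct a compact manifold which satisfies it and admits no HKT-metric. This example also disproves the quaternionic analogue of the Streets--Tian conjecture.
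\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Hodge theory on HKT-manifolds}

Throughout the paper, $(M,I,J,K)$ is a compact hypercomplex manifold of real dimension $4n$, and Hodge types refer to $I$. The formula $\cJ\phi=J\bar\phi$ defines an antilinear automorphism of the algebra $\Lambda^{*,0}(M)$. A $(2,0)$-form is {\bf real} if it is fixed by $\cJ$. It is {\bf strictly positive} if at each point it can be written as
\begin{equation}\label{frame}
\Omega=\sum_{j=1}^n\xi_j\wedge\cJ\xi_j,
\end{equation}
where the $\xi_j,\cJ\xi_j$ form a basis of $\Lambda^{1,0}$. Strictly positive forms correspond linearly to quaternionic Hermitian metrics, $\Omega$ being a constant multiple of $\omega_J+\sqrt{-1}\,\omega_K$. The metric is {\bf HKT} if $\6\Omega=0$.

Let $\K^{1/2}$ be the natural square root of the canonical bundle. Fix a {\bf Hermitian hyperholomorphic bundle} $B$, that is, a Hermitian bundle with a unitary connection whose curvature is $SU(2)$-invariant. The space
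\[
S=\bigoplus_p S^p,\qquad S^p=\Gamma(\Lambda^{p,0}\otimes\K^{1/2}\otimes B),
\]
carries two anticommuting differentials, $\6$ and $\6_J=J\bar\6J^{-1}$. They compute the sheaf cohomology of $\K^{1/2}\otimes B$ on $(M,-I)$ and $(M,I)$ respectively. As in \cite{V1}, we write $H^*(\K^{1/2}\otimes B)$ for the cohomology of $\6$. We say that $S$ satisfies the {\bf $\6\6_J$-lemma} if
$(\ker\6\cap\ker\6_J)/\im\6\6_J$ maps isomorphically to the cohomology of both differentials.

The main theorem of \cite{V1} concerns an HKT-metric and trivial $B$. It says that $\6$, $\6_J$ and the $\mathfrak{sl}(2)$-triple $L,\Lambda,H$ of $\Omega$ generate the K\"ahler--de Rham superalgebra. It follows that $\Omega^k$ induces an isomorphism $H^{n-k}(\K^{1/2})\to H^{n+k}(\K^{1/2})$. For hyperk\"ahler manifolds, the version with coefficients is in \cite{V2}.

For HKT-manifolds with Obata holonomy in $SL(n,\HH)$, this theorem yields the $\6\6_J$-lemma \cite{GLV} and formality \cite{GT}; the latter paper also gives Bott--Chern versions of the Lefschetz theorem. For holonomy in $SL(2,\HH)$, the $\6\6_J$-lemma characterizes HKT-manifolds \cite{GLV,LW}. The Lefschetz theorems in these works rest on the relation $[L,\6]=0$, which is the HKT-condition. Here we do without it.

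\subsection{Supersymmetry}

Let $\Omega$ be any strictly positive form. For $\lambda\in\C$, put
\[
d_\lambda=\6+\lambda\6_J,\qquad
D_\lambda=e^{\lambda\Lambda}\bigl(d_\lambda+(\6_J\Omega)\wedge\bigr)e^{-\lambda\Lambda},\qquad D=D_0 .
\]

\begin{theorem}\label{susy}
We have $D_\lambda=D+\lambda C+\lambda^2D^*$, where $C^*=-C$. Put $\Delta=DD^*+D^*D$. The self-adjoint operators
\[
P_1=D+D^*,\qquad P_2=\sqrt{-1}\,(D-D^*),\qquad P_3=\sqrt{-1}\,C
\]
satisfy $P_aP_b+P_bP_a=2\delta_{ab}\Delta$ if and only if $\6\6_J\Omega=0$. In this case, $\cH:=\ker\Delta$ maps isomorphically to $\ker D_\lambda/\im D_\lambda$ for every $\lambda$.
\end{theorem}

We call the elements of $\cH$ {\bf harmonic spinors}. For an HKT-metric, $D=\6$ and $C=\6_J-\6_J^*$, and we recover a subalgebra of the superalgebra of \cite{V1}.

\subsection{The Lefschetz theorem}

\begin{definition}
A real $\6$-closed $(2,0)$-form $\eta$ is {\bf numerically positive} if
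\begin{equation}\label{np}
\Omega=\eta+\6\alpha+\cJ\6\alpha
\end{equation}
is strictly positive for some $(1,0)$-form $\alpha$.
\end{definition}

By the Hahn--Banach theorem, this means that $\eta$ is positive on each non-zero positive current which annihilates all forms $\6\alpha+\cJ\6\alpha$, whence the name. Since $\cJ\6=\6_J\cJ$, a real $\6$-closed form is also $\6_J$-closed, and \eqref{np} gives $\6\Omega=\6\6_J\cJ\alpha$. Conversely, if $\Omega$ and $\alpha$ satisfy the last equation, then \eqref{np} defines a real closed $\eta$. Thus \emph{$M$ carries a numerically positive form if and only if it has a metric with $\6\Omega\in\im\6\6_J$.}

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a compact hypercomplex manifold with a numerically positive form $\eta$, and $B$ a Hermitian hyperholomorphic bundle.
\begin{description}
\item[(i)] The harmonic spinors of the metric \eqref{np} carry an $\mathfrak{sl}(2)$-triple $N,N^*,h$. There is an isomorphism $\cH\cong H^*(\K^{1/2}\otimes B)$ under which $N$ is multiplication by $\eta$, and $h$ acts on $H^p$ as $p-n$.
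\item[(ii)] The space $S$ satisfies the $\6\6_J$-lemma.
\item[(iii)] For $0\le k\le n$ and any numerically positive $\eta_1,\dots,\eta_k$, the map
\[
\eta_1\wedge\dots\wedge\eta_k:\ H^{n-k}(\K^{1/2}\otimes B)\longrightarrow H^{n+k}(\K^{1/2}\otimes B)
\]
is an isomorphism.
\item[(iv)] Let $\eta_{k+1}$ also be numerically positive, and $p=n-k$. If $x\in S^p$ satisfies $\6x=\6_Jx=0$ and represents a non-zero class annihilated by $\eta_1\wedge\dots\wedge\eta_{k+1}$, then
\[
(-1)^{p(p-1)/2}\int x\wedge\cJ x\wedge\eta_1\wedge\dots\wedge\eta_k>0 .
\]
\end{description}
\end{theorem}

The Lefschetz theorem of \cite{V1} is the case where $B$ is trivial and all $\eta_i$ are equal to one HKT-form. Theorem \ref{main} cannot be reduced to the HKT case by changing the metric:

\begin{theorem}\label{example}
For each $n\ge6$ there is a compact hypercomplex manifold of dimension $4n$ which carries a numerically positive form and admits no HKT-metric.
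\end{theorem}

For $n=6$ the form is $\eta=0$. Theorem \ref{main} then says that $H^p(\K^{1/2}\otimes B)=0$ for all $B$ and all $p\ne n$.

\begin{remark}
Suppose that the holonomy lies in $SL(n,\HH)$ and $B$ is trivial, so that $S=\Lambda^{*,0}(M)$. If $\6\6_J\Omega=0$, the form $\6\Omega$ is $\6$-exact and $\6_J$-closed. For such metrics, the condition $\6\Omega\in\im\6\6_J$ is therefore \emph{equivalent} to the $\6\6_J$-lemma in all degrees.

The condition $\6\6_J\Omega=0$ alone does not imply the Lefschetz theorem. Indeed, every compact $SL(2,\HH)$-manifold has such a metric, and $\dim H^1$ is odd unless the manifold is HKT \cite{GLV}. A non-HKT example is the nilmanifold of \cite{FG}. On it no closed $\eta$ gives an isomorphism $H^1\to H^3$, because Serre duality would then make $H^1$ symplectic.
\end{remark}

\subsection{Taming forms}

Call a $\6$-closed $(2,0)$-form $\sigma$ {\bf taming} if $\sigma+\cJ\sigma$ is strictly positive. A real closed form is numerically positive exactly when its Dolbeault class contains a taming form, namely $\eta+2\6\alpha$. The Streets--Tian conjecture \cite{ST} says that a compact complex manifold tamed by a symplectic form is K\"ahler; a proof was recently announced in \cite{STproof}. By Theorem \ref{example}, its quaternionic analogue is false.

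Diagonalizing two quaternionic Hermitian forms simultaneously, we can write a taming form at each point as $\sigma=\sum z_j\,\xi_j\wedge\cJ\xi_j$, with $\operatorname{Re}z_j>0$. A separate argument treats classes which need not have a real representative.

\begin{theorem}\label{phase}
Let $\sigma$ be a taming form with $\sum_j|\arg z_j|<\pi/2$ at every point. Then $S$ satisfies the $\6\6_J$-lemma, and $\sigma^k$ induces an isomorphism $H^{n-k}(\K^{1/2}\otimes B)\to H^{n+k}(\K^{1/2}\otimes B)$ for $0\le k\le n$.
\end{theorem}

We do not know whether the bound on the arguments can be dropped. Nor do we know whether a manifold as in Theorem \ref{example} can have $H^*(\K^{1/2}\otimes B)\ne0$.

\subsection{Contents}

\begin{itemize}
\item Section \ref{s:forms} collects identities valid for any quaternionic Hermitian metric. They are close to those of \cite{V1}.
\item In Section \ref{s:susy} we prove Theorem \ref{susy}. It is modelled on Cavalcanti's Hodge theory for the twisted de Rham complex of a pluriclosed complex manifold \cite{Cav}. The space $S$ has no bigrading, so we use the parameter $\lambda$ instead, as in Simpson's twistor structures \cite{Si}.
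\item In Sections \ref{s:triple} and \ref{s:HR} we prove Theorem \ref{main}. The operator $L$ need not preserve $\cH$. The triple comes instead from a self-similar solution of Nahm's equations, an idea familiar from \cite{Sch,Kr}. The passage from one form $\eta$ to several uses a theorem of Cattani \cite{Cat}.
\item Theorems \ref{phase} and \ref{example} are proved in Sections \ref{s:phase} and \ref{s:example}.
\end{itemize}

\section{Half-forms on hypercomplex manifolds}\label{s:forms}

\subsection{The differentials}

The real $(2n,0)$-forms make up a real line bundle, oriented by $\Omega^n$ and preserved by the Obata connection. We define $\K^{1/2}$ as the complexification of its oriented square root, with the induced connection. The Obata connection is torsion-free, and it is well known that its curvature is $SU(2)$-invariant. Hence the curvature $F$ of $\K^{1/2}\otimes B$ is $SU(2)$-invariant.

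The operators $\6,\bar\6$ are the Hodge components of the covariant differential $d^\nabla$. In the definition of $\6_J$, the operator $J$ acts on the form factor only. The map $\cJ$ sends $B$-valued forms to $\bar B$-valued forms, and
\begin{equation}\label{Jd}
\cJ^2|_{S^p}=(-1)^p,\qquad \cJ\6=\6_J\cJ,\qquad \cJ\6_J=-\6\cJ .
\end{equation}

\begin{lemma}
We have $d_\lambda^2=0$ for all $\lambda$.
\end{lemma}

\begin{proof}
Let $\pi_\lambda:\Lambda^*_\C\to\Lambda^{*,0}$ be the algebra homomorphism equal to the identity on $\Lambda^{1,0}$ and to $\lambda J$ on $\Lambda^{0,1}$. It is parallel for the Obata connection. Since $d^\nabla=\sum\epsilon^m\wedge\nabla_m$ in a local coframe, we get $\pi_\lambda d^\nabla=d_\lambda\pi_\lambda$. Thus $d_\lambda^2=\pi_\lambda(F)\wedge$. For a $(1,1)$-form $\phi$, we have $\pi_\lambda(J\phi)=-\pi_\lambda(\phi)$. As $F$ is $J$-invariant and of type $(1,1)$, it follows that $\pi_\lambda(F)=0$.
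\end{proof}

We write $H_\lambda^*$ for the cohomology of $(S,d_\lambda)$.

\subsection{The Weyl element}

Fix a strictly positive $\Omega$. We declare the basis in \eqref{frame} orthonormal, and give length $1$ to the positive section $\nu$ of $\K^{1/2}$ with $\nu^2=\Omega^n/n!$. The volume form $\Omega^n\wedge\bar\Omega^n/(n!)^2$ defines a Hermitian product $(\cdot,\cdot)$ on $S$, linear in the first argument.

Let $L_\phi$ be exterior multiplication by a form $\phi$; we abbreviate $e^{L_\phi}$ to $e^\phi$. The operators $L=L_\Omega$, $\Lambda=L^*$ and $H=[L,\Lambda]$ form an $\mathfrak{sl}(2)$-triple, and $H=p-n$ on $S^p$. The {\bf Weyl element}
\[
w=e^Le^{-\Lambda}e^L=e^{\frac\pi2(L-\Lambda)}
\]
is unitary. Its square is $(-1)^H$, so $wTw^{-1}=-w^{-1}Tw$ for every odd operator $T$. Multiplication of $2\times2$ matrices gives the following identities, valid for any $\mathfrak{sl}(2)$-triple:
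\begin{gather}
e^{\lambda\Lambda}=e^{L/\lambda}\,w^{-1}\lambda^He^{L/\lambda}\qquad(\lambda\ne0),\label{bruhat}\\
e^{\lambda\Lambda}Le^{-\lambda\Lambda}=L-\lambda H-\lambda^2\Lambda,\qquad
e^{\lambda\Lambda}He^{-\lambda\Lambda}=H+2\lambda\Lambda.\label{conj}
\end{gather}

\begin{lemma}
For a $(p,0)$-form $\phi$, we have
\begin{equation}\label{multadj}
L_\phi^*=(-1)^{p(p-1)/2}\,wL_{\cJ\phi}w^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Pointwise, $w$ is the tensor product of the Weyl elements of the exterior algebras on the pairs $\xi_j,\cJ\xi_j$. The $j$-th factor fixes $\xi_j$ and $\cJ\xi_j$, and maps $1\mapsto\xi_j\wedge\cJ\xi_j\mapsto-1$. This gives \eqref{multadj} for $\phi=\xi_j$ and $\phi=\cJ\xi_j$. The general case follows by taking products.
\end{proof}

\subsection{The intersection form}

For a $(2n,0)$-form $\phi$, put $\int\phi\otimes\nu^2=\int_M\phi\wedge\bar\Omega^n/n!$. This integral of $\K$-valued forms is independent of the metric. The map $\phi\otimes\nu^2\mapsto\phi\wedge\bar\Omega^n/n!$ commutes with $\6$, because the Obata connection is torsion-free. By Stokes' formula, the integral vanishes on $\6$-exact forms.

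Using the pairing of $\bar B$ with $B$, define a sesquilinear form on $S$ by
\[
Q(x,y)=(-1)^{p(p+1)/2}\int\cJ y\wedge x,\qquad x\in S^{2n-p},\ y\in S^p,
\]
and by zero on other pairs of degrees.

\begin{lemma}\label{Qlemma}
We have $Q(x,y)=(x,wy)$ and
\begin{equation}\label{dadj}
\6^*=-w\6_Jw^{-1},\qquad \6_J^*=w\6w^{-1}.
\end{equation}
The form $Q$ gives a perfect pairing between the $\6_J$-cohomology in degree $p$ and the $\6$-cohomology in degree $2n-p$.
\end{lemma}

\begin{proof}
For a scalar $(p,0)$-form $y$, \eqref{multadj} and $w1=\Omega^n/n!$ give
\[
wy=wL_yw^{-1}(w1)=(-1)^{p(p+1)/2}L_{\cJ y}^*(\Omega^n/n!).
\]
This proves the first assertion. Stokes' formula and \eqref{Jd} give
$\int\cJ y\wedge\6x=(-1)^p\int\cJ\6_Jy\wedge x$ for $y\in S^p$. In other words, $Q(\6x,y)=-Q(x,\6_Jy)$, which is the first identity in \eqref{dadj}. The second follows by taking adjoints. Finally, \eqref{dadj} shows that $w$ exchanges $\6$-harmonic and $\6_J$-harmonic forms, so the pairing is perfect.
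\end{proof}

From now on, \emph{$\mu$ denotes $-1/\bar\lambda$}. By \eqref{multadj} and \eqref{dadj},
\begin{equation}\label{Qadj}
Q(d_\lambda x,y)=\lambda Q(x,d_\mu y),\qquad
Q(\phi\wedge x,y)=-Q(x,\cJ\phi\wedge y)
\end{equation}
for any $(2,0)$-form $\phi$. In particular, $Q$ descends to $H^*_\lambda\times H^*_\mu$.

\section{The superalgebra of a metric with $\6\6_J\Omega=0$}\label{s:susy}

\begin{proof}[Proof of Theorem \ref{susy}]
Put $\tau=L_{\6\Omega}=[\6,L]$ and $\tau_J=L_{\6_J\Omega}=[\6_J,L]$. These operators commute with $L$. Therefore,
\[
e^{L/\lambda}(d_\lambda+\tau_J)e^{-L/\lambda}=d_\lambda-\lambda^{-1}\tau .
\]
Conjugation by $\lambda^H$ multiplies an operator of degree $j$ by $\lambda^j$. Hence \eqref{bruhat} gives
\begin{equation}\label{Dinf}
D_\lambda=\lambda^2\,e^{L/\lambda}w^{-1}\bigl(\lambda^{-1}\6+\6_J-\tau\bigr)we^{-L/\lambda}.
\end{equation}
On the other hand, $\tau_J^*=w\tau w^{-1}$ by \eqref{Jd} and \eqref{multadj}. Using \eqref{dadj}, we find
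\begin{align*}
D_\mu^*&=e^{L/\lambda}\bigl(\6^*-\lambda^{-1}\6_J^*+\tau_J^*\bigr)e^{-L/\lambda}\\
&=-e^{L/\lambda}w\bigl(\6_J+\lambda^{-1}\6-\tau\bigr)w^{-1}e^{-L/\lambda}.
\end{align*}
The operator in parentheses is odd, so comparison with \eqref{Dinf} yields $D_\lambda=\lambda^2D_\mu^*$. The left side is a polynomial in $\lambda$, while $D_\mu^*$ is a polynomial in $\lambda^{-1}$. Comparing coefficients, we obtain $D_\lambda=D+\lambda C+\lambda^2D^*$ and $C^*=-C$.

By the Leibniz rule, $(d_\lambda+\tau_J)^2=L_{\6\6_J\Omega}$. The relations between the $P_a$ imply $D^2=0$, hence $\6\6_J\Omega=0$. Conversely, if $\6\6_J\Omega=0$, then $D_\lambda^2=0$ for all $\lambda$. Expanding in $\lambda$, we get
\[
D^2=(D^*)^2=\{D,C\}=\{D^*,C\}=0,\qquad C^2=-\Delta,
\]
where braces denote the anticommutator. These are the required relations. They also give
\[
\{D_\lambda,D_\lambda^*\}=(1+|\lambda|^2)^2\Delta .
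\]
The operator $\Delta$ is elliptic, having the symbol of the Dolbeault Laplacian. Thus $\cH$ is finite-dimensional, and we have orthogonal decompositions $S=\cH\oplus\im D_\lambda\oplus\im D_\lambda^*$ and $\ker D_\lambda=\cH\oplus\im D_\lambda$.
\end{proof}

\section{The Lefschetz triple on harmonic spinors}\label{s:triple}

\subsection{Operators induced on $\cH$}

In this section and the next, $\eta$, $\alpha$ and $\Omega$ are as in \eqref{np}. Then $\6\6_J\Omega=0$, and Theorem \ref{susy} applies. Put
\[
a=\6\alpha,\qquad b=\6_J\alpha,\qquad G_\lambda=e^{\lambda\Lambda}e^{b}.
\]
Since $d_\lambda b=\6\6_J\alpha=-\6_J\Omega$, we have $D_\lambda=G_\lambda d_\lambda G_\lambda^{-1}$. This gives isomorphisms
\[
\Phi_\lambda:\cH\longrightarrow H^*_\lambda,\qquad\psi\mapsto[G_\lambda^{-1}\psi].
\]
Let $\Pi$ be the orthogonal projection to $\cH$. The inverse of $\Phi_\lambda$ is $[x]\mapsto\Pi G_\lambda x$. Hence an operator $T$ preserving $\ker d_\lambda$ and $\im d_\lambda$ induces on $\cH$ the operator $\Pi G_\lambda TG_\lambda^{-1}\Pi$.

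For a $(2,0)$-form $\phi$, put $\hat\phi(\lambda)=\Pi e^{\lambda\Lambda}L_\phi e^{-\lambda\Lambda}\Pi\in\operatorname{End}\cH$. By \eqref{bruhat} and \eqref{multadj},
\[
e^{\lambda\Lambda}L_\phi e^{-\lambda\Lambda}
=\lambda^2e^{L/\lambda}w^{-1}L_\phi we^{-L/\lambda}
=-\lambda^2\bigl(e^{\mu\Lambda}L_{\cJ\phi}e^{-\mu\Lambda}\bigr)^* .
\]
Therefore $\hat\phi(\lambda)=\phi_0+\lambda\phi_1+\lambda^2\phi_2$, with
\begin{equation}\label{reality}
(\cJ\phi)_1=\phi_1^*,\qquad(\cJ\phi)_2=-\phi_0^* .
\end{equation}
Since $\eta$ is real, we may define $N$ and $h=h^*$ by
\[
\hat\eta(\lambda)=N-\lambda h-\lambda^2N^* .
\]
Under $\Phi_\lambda$, the operator $\hat\eta(\lambda)$ corresponds to multiplication by $\eta$ on $H^*_\lambda$. Denote by $Y(\lambda)$ the operator which corresponds to the grading $H$.

\begin{lemma}
We have $Y(\lambda)=h+\kappa+2\lambda N^*$, where $\kappa=b_0^*-b_0$.
\end{lemma}

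\begin{proof}
The form $a+\lambda b=d_\lambda\alpha$ acts trivially on $H^*_\lambda$. Thus $\hat a(\lambda)+\lambda\hat b(\lambda)=0$ for all $\lambda$, that is,
\[
a_0=0,\qquad a_1=-b_0,\qquad a_2=-b_1,\qquad b_2=0 .
\]
By \eqref{reality}, $(\cJ a)_1=-b_0^*$ and $(\cJ a)_2=0$. Now $\eta=\Omega-a-\cJ a$ and \eqref{conj} give
\[
h=\Pi H\Pi-b_0-b_0^*,\qquad N^*=\Pi\Lambda\Pi-b_1 .
\]
Finally, $e^bHe^{-b}=H-2L_b$, so that
\[
Y(\lambda)=\Pi(H+2\lambda\Lambda)\Pi-2b_0-2\lambda b_1=h+\kappa+2\lambda N^*.\qedhere
\]
\end{proof}

\subsection{The $\mathfrak{sl}(2)$-relations}

\begin{proposition}\label{triple}
We have $[h,N]=2N$, $[N,N^*]=h$ and $\kappa=0$.
\end{proposition}

\begin{proof}
Multiplication by $\eta$ has degree $2$, so $[Y(\lambda),\hat\eta(\lambda)]=2\hat\eta(\lambda)$. The constant and linear terms of this identity read
\begin{equation}\label{nahm}
u:=[\kappa,N]=2N-[h,N],\qquad v:=[\kappa,h]=2h-2[N,N^*].
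\end{equation}
As in \cite{Kr}, the right-hand sides form a gradient. Consider the function
\[
2\tr(NN^*)+\tfrac12\tr h^2-\tr\bigl(h[N,N^*]\bigr)
\]
of the pair $(N,h)$. It is invariant under unitary conjugation. Since $\kappa$ is skew-adjoint, its derivative in the direction $(u,v)$ vanishes. By \eqref{nahm}, this derivative is
\[
2\operatorname{Re}\tr\bigl((2N-[h,N])u^*\bigr)+\tr\bigl((h-[N,N^*])v\bigr)
=2\tr(uu^*)+\tfrac12\tr v^2 .
\]
As $v$ is self-adjoint, we get $u=v=0$. This proves the first two relations, and shows that $h$ and $\kappa$ are simultaneously diagonalizable. The eigenvalues of $h$ are real, those of $\kappa$ are imaginary, and those of $h+\kappa=Y(0)$ are integers. Hence $\kappa=0$.
\end{proof}

Setting $\lambda=0$, we obtain Theorem \ref{main} (i). For general $\lambda$, put $\Psi_\lambda=\Phi_\lambda e^{\lambda N^*}$. Applying \eqref{conj} to the new triple, we find
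\begin{equation}\label{intertwine}
\Psi_\lambda h=H\Psi_\lambda,\qquad\Psi_\lambda N=L_\eta\Psi_\lambda .
\end{equation}
Thus $\Psi_\lambda$ maps $\cH^p:=\ker(h-p+n)$ isomorphically to $H^p_\lambda$.

\section{The $\6\6_J$-lemma and Hodge--Riemann relations}\label{s:HR}

\subsection{The intersection form on harmonic spinors}

Let $w_0$ be the Weyl element of the triple $N,N^*,h$. It is a unitary operator on $\cH$.

\begin{proposition}\label{pairing}
For $\psi,\psi'\in\cH$ and $\lambda\ne0$, we have
\[
Q(\Psi_\lambda\psi,\Psi_\mu\psi')=(\psi,w_0\psi').
\]
\end{proposition}

\begin{proof}
By \eqref{Jd},
\[
\eta_\lambda:=\eta+d_\lambda(\alpha+\lambda^{-1}\cJ\alpha)=\Omega+\lambda b-\lambda^{-1}\cJ b .
\]
The forms $\eta$ and $\eta_\lambda$ act on $H_\lambda^*$ in the same way. Using \eqref{bruhat}, we see that the class $\lambda^He^{\eta/\lambda}\Phi_\lambda\psi$ is represented by
\[
\lambda^He^{\eta_\lambda/\lambda}e^{-b}e^{-\lambda\Lambda}\psi
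=e^{-\cJ b}\lambda^He^{L/\lambda}e^{-\lambda\Lambda}\psi
=e^{-\cJ b}\,we^{-L/\lambda}\psi .
\]
By \eqref{Qadj}, $Q(e^{-\cJ b}x,e^{-b}y)=Q(x,y)$. Lemma \ref{Qlemma} now gives
\[
Q(\lambda^He^{\eta/\lambda}\Phi_\lambda\psi,\Phi_\mu\psi')
=(e^{-L/\lambda}\psi,e^{-\mu\Lambda}\psi')=(\psi,\psi').
\]
Replace $\psi$ by $e^{\lambda N^*}\psi$ and $\psi'$ by $e^{\mu N^*}\psi'$. By \eqref{intertwine}, and by \eqref{bruhat} for the new triple,
\[
Q(\Psi_\lambda\lambda^he^{N/\lambda}\psi,\Psi_\mu\psi')
=(e^{-N/\lambda}e^{\lambda N^*}\psi,\psi')
=(\lambda^he^{N/\lambda}\psi,w_0\psi').
\]
The operator $\lambda^he^{N/\lambda}$ is invertible, and the proposition follows.
\end{proof}

\subsection{The $\6\6_J$-lemma}

Put $Z=\ker\6\cap\ker\6_J\subset S$.

\begin{lemma}\label{constant}
For each $\psi\in\cH^p$ there is a form in $Z\cap S^p$ which represents $\Psi_\lambda\psi$ for all $\lambda\in\C$.
\end{lemma}

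\begin{proof}
The component of degree $p$ of $G_\lambda^{-1}e^{\lambda N^*}\psi$ is polynomial in $\lambda$, and represents $\Psi_\lambda\psi$ for every $\lambda$. Among the $S^p$-valued polynomials with this property, choose $x(\lambda)=x_0+\dots+\lambda^mx_m$ with $m$ minimal. It suffices to show that $m=0$.

Suppose $m>0$. From $d_\lambda x(\lambda)=0$ we get $\6_Jx_m=0$. Take any $\psi'\in\cH^{2n-p}$, with a polynomial representative $y(\lambda)=\sum\lambda^jy_j$. By Proposition \ref{pairing}, the Laurent polynomial
\[
Q(x(\lambda),y(\mu))=\sum_{i,j}(-1)^j\lambda^{i-j}Q(x_i,y_j)
\]
is constant. Its coefficient of $\lambda^m$ is $Q(x_m,y_0)$, which therefore vanishes. Every class in $H_0^{2n-p}$ occurs as $[y_0]$, so $x_m=\6_Jz$ for some $z$, by Lemma \ref{Qlemma}. Then $x(\lambda)-\lambda^{m-1}d_\lambda z$ is a representative of smaller degree, a contradiction.
\end{proof}

Apply Lemma \ref{constant} to a basis of each $\cH^p$, and let $V\subset Z$ be the span of the resulting forms. Then $V\cong H^*_\lambda$ for all $\lambda$. By Proposition \ref{pairing}, $Q$ is non-degenerate on $V$. By Lemma \ref{Qlemma}, $V$ also maps isomorphically to the cohomology of $\6_J$. Hence
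\begin{equation}\label{split}
\ker d=V\oplus\im d\qquad\text{for }d=s\6+t\6_J,\quad(s,t)\in\C^2\setminus0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
First, $Z/\im\6\6_J$ is finite-dimensional (compare \cite{GLV}). Indeed, the self-adjoint operator
\[
E=\6\6_J(\6\6_J)^*+(\6^*\6+\6_J^*\6_J)^2
\]
is elliptic, because a form annihilated by $L_\xi$ and $L_{\cJ\xi}$, $\xi\neq0$, is divisible by $\xi\wedge\cJ\xi$. Its kernel lies in $Z$, and the image of its second summand is orthogonal to $Z$. So $S=\ker E\oplus\im E$ gives $Z=\ker E\oplus\im\6\6_J$.

Next, each $d$ as in \eqref{split} induces a map
\[
d:\ \frac{\ker\6\6_J}{V+\im\6+\im\6_J}\longrightarrow\frac{Z}{V+\im\6\6_J}.
\]
This map is surjective. Indeed, $z\in Z$ can be written as $v+dx$ with $v\in V$, and $dx\in Z$ forces $\6\6_Jx=0$. It is also injective. To see this, write $\6\6_J=dd'$, where $d'$ is another linear combination of $\6$ and $\6_J$. If $dx=v+dd'y$ with $v\in V$, then \eqref{split} gives $v=0$ and $x-d'y\in V+\im d$.

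Thus both quotients have the same finite dimension $r$. The determinant of this map is a homogeneous polynomial of degree $r$ in $(s,t)$ with no zeros on $\C^2\setminus0$. Hence $r=0$, and $Z=V\oplus\im\6\6_J$. Together with \eqref{split}, this is the $\6\6_J$-lemma.
\end{proof}

\subsection{Hodge--Riemann relations}

We use the following result of Cattani (\cite{Cat}, Theorems 4.2 and 4.4, for modules of Hodge--Tate type).

\begin{theorem}\label{cattani}
Let $R=\bigoplus R_\ell$ be a finite-dimensional graded real vector space, with all $\ell$ of the same parity. Let $q$ be a non-degenerate $(-1)^\ell$-symmetric form pairing $R_\ell$ with $R_{-\ell}$. Let $\mathcal C$ be a convex cone of commuting $q$-skew endomorphisms of degree $-2$. Suppose that for all $T\in\mathcal C$ and $\ell\ge0$, the map $T^\ell:R_\ell\to R_{-\ell}$ is bijective, and $q(x,T^\ell x)>0$ for non-zero $x\in R_\ell\cap\ker T^{\ell+1}$. Then the same holds with $T^\ell$ and $T^{\ell+1}$ replaced by $T_1\cdots T_\ell$ and $T_1\cdots T_{\ell+1}$, for any $T_i\in\mathcal C$.
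\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (iii), (iv)]
By (ii), we may identify $H^*(\K^{1/2}\otimes B)$ with $Z/\im\6\6_J$. On this space, $Q$ is well defined, non-degenerate and independent of the metric. The expression in (iv) is $Q(\eta_1\wedge\dots\wedge\eta_k\wedge x,x)$.

Suppose first that all $\eta_i$ equal $\eta$. Then (iii) follows from (i). A class $[x]$ as in (iv) corresponds to a non-zero lowest weight vector $\psi\in\cH$ of weight $-k$. For such a vector, $w_0\psi=N^k\psi/k!$. By Lemma \ref{constant}, \eqref{intertwine} and Proposition \ref{pairing},
\[
Q(\eta^k\wedge x,x)=(N^k\psi,w_0\psi)=k!\,\|\psi\|^2>0 .
\]

In general, fix the parity of $\ell$, and let $R_\ell$ be $H^{n-\ell}(\K^{1/2}\otimes B)$ regarded as a real space. Put $q(x,y)=\operatorname{Re}Q(y,x)$. Since $w^2=(-1)^H$, we have $Q(y,x)=(-1)^\ell\,\overline{Q(x,y)}$. By \eqref{Qadj}, real closed $(2,0)$-forms act by $Q$-skew operators. In particular, the expression in (iv) is real. The numerically positive forms make up a convex cone, and we have just verified the hypotheses of Theorem \ref{cattani} for each of its elements. That theorem gives (iii) and (iv).
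\end{proof}

\section{Lefschetz theorem for non-real forms}\label{s:phase}

The next proof combines a Hodge decomposition with accretive coefficients, as in \cite{AKM}, with the argument on symplectic harmonic forms from \cite{Yan}.

\begin{proof}[Proof of Theorem \ref{phase}]
We use the metric $\Omega=\frac12(\sigma+\cJ\sigma)$. The non-degenerate form $\sigma$ defines its own triple $L_\sigma,\Lambda_\sigma,H$, with Weyl element $w_\sigma=e^{L_\sigma}e^{-\Lambda_\sigma}e^{L_\sigma}$. Choose a basis \eqref{frame} which diagonalizes $\sigma$. The $j$-th tensor factor of $w_\sigma$ fixes $\xi_j$ and $\cJ\xi_j$, and maps $1\mapsto z_j\xi_j\wedge\cJ\xi_j\mapsto-1$. Hence $A=w^{-1}w_\sigma$ is diagonal in an orthonormal basis, with eigenvalues $\prod z_j^{\varepsilon_j}$, $\varepsilon_j\in\{0,\pm1\}$. The hypothesis gives $A+A^*>0$.

Since $[L_\sigma,\6]=0$ and $[H,\6]=\6$, the operator $\6$ generates a two-dimensional representation of this triple. Put $\delta=w_\sigma^{-1}\6w_\sigma=[\Lambda_\sigma,\6]$. Then
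\[
\delta^2=\{\6,\delta\}=0,\qquad[L_\sigma,\delta]=\6,\qquad\delta=-A^{-1}\6_J^*A,
\]
the last identity by \eqref{dadj}. If $y$ lies in $\im\delta\cap\ker\6_J$ or in $\ker\delta\cap\im\6_J$, then $(Ay,y)=0$. Thus
\begin{equation}\label{transv}
\im\delta\cap\ker\6_J=\ker\delta\cap\im\6_J=0 .
\end{equation}
The same argument for symbols shows that $\6_J+\delta$ is elliptic. Its index is zero, since $A$ can be deformed linearly to the identity, which gives the skew-adjoint operator $\6_J-\6_J^*$. By \eqref{transv}, its kernel is $V'=\ker\6_J\cap\ker\delta$, and the sum $V'+\im\6_J+\im\delta$ is direct. Vanishing of the index now gives
\[
S=V'\oplus\im\6_J\oplus\im\delta .
\]
In particular, the graded space $V'$ represents the cohomology of both $\6_J$ and $\delta$.

The operator $\6$ preserves the three summands. For $v\in V'$, we have $\6v=-\delta L_\sigma v\in V'\cap\im\delta=0$. Since $\6$ is conjugate to $\delta$, its total cohomology has dimension $\dim V'$. Hence $V'$ represents all of it, and $\6$ is acyclic on $\im\6_J$. This gives $\ker\6\cap\ker\6_J=V'\oplus\im\6\6_J$, proving the $\6\6_J$-lemma.

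Finally, $\ker\6\cap\ker\delta$ is preserved by $L_\sigma,\Lambda_\sigma,H$, and contains a representative of every $\6$-cohomology class. Therefore $\sigma^k:H^{n-k}_0\to H^{n+k}_0$ is surjective. The two spaces have equal dimension, because $w_\sigma^{-1}$ identifies $H_0^{n+k}$ with the $\delta$-cohomology in degree $n-k$.
\end{proof}

\section{A numerically positive form on a non-HKT manifold}\label{s:example}

\subsection{Hypercomplex manifolds associated with fans}

Let $\Sigma$ be a complete simplicial fan, with rays generated by vectors $c_1,\dots,c_n$. Let $U\subset\HH^n$ be the set of points $q$ such that the $c_j$ with $q_j=0$ are the generators of a cone of $\Sigma$. The group
\[
W=\Bigl\{v\in\R^n:\ \sum v_jc_j=0\Bigr\}
\]
acts on $U$ by $q_j\mapsto e^{v_j}q_j$. With $\C$ in place of $\HH$, this action is free and proper, with compact quotient (\cite{PU}, Theorem 2.2). The same holds over $\HH$, since $q\mapsto(|q_1|,\dots,|q_n|)$ is a proper equivariant map to the complex version of $U$. For related quaternionic quotients, see \cite{Ver}.

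Choose a lattice $\Gamma\subset W$. Then $M_\Sigma=U/\Gamma$ is a compact manifold, and left multiplication by quaternions defines a hypercomplex structure on it.

Let $X_j$ be the vector field generating the dilations of $q_j$. On $(\HH\setminus0)^n$, put $x_j=\log|q_j|$ and $\varphi_j=\6x_j$. The forms $\varphi_j$ and $\cJ\varphi_j=\6_Jx_j$ make up a frame of $\Lambda^{1,0}$. On $\HH$, the operator $\6\6_J$ is a multiple of the Laplacian, so it annihilates $|q_j|^{-2}=e^{-2x_j}$. Hence
\begin{equation}\label{structure}
\6\cJ\varphi_j=2\varphi_j\wedge\cJ\varphi_j=\frac{\6\6_J|q_j|^2}{4|q_j|^2}.
\end{equation}

\begin{proposition}\label{zero}
On $M_\Sigma$, the form $\eta=0$ is numerically positive.
\end{proposition}

\begin{proof}
The principal $W$-bundle $U\to U/W$ is trivial, so there is a smooth map $t:U\to W$ with $t(v\cdot q)=t(q)+v$. Averaging over $Sp(1)^n$, we may assume that $t$ depends only on the $|q_j|$. The functions $f_j=c|q_j|^2e^{-2t_j}$ are $W$-invariant. Choose the constant $c>0$ so that all $f_j\le1$. In the invariant metric $c\sum e^{-2t_j}|dq_j|^2$, the field $X_i$ has length $\sqrt{f_i}$, and the invariant forms $dt_j$ are bounded. Thus $|X_it_j|\le C_0\sqrt{f_i}$ for a constant $C_0$.

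For $T>0$, put
\[
\rho_j=\log(1+Tf_j),\qquad\alpha=\tfrac12\sum_j\rho_j\,\cJ\varphi_j .
\]
The function $\rho_j/|q_j|^2$ is smooth and positive on $U$. Hence $\alpha$ is smooth on $U$, and it descends to $M_\Sigma$. By \eqref{structure}, on $(\HH\setminus0)^n$ we have
\[
\6\alpha+\cJ\6\alpha=\sum_{i,j}m_{ij}\,\varphi_i\wedge\cJ\varphi_j,\qquad
m_{ij}=2\rho_j\delta_{ij}+\tfrac12(X_i\rho_j+X_j\rho_i).
\]
Here $X_i\rho_j=2s_j(\delta_{ij}-X_it_j)$, where $s_j=Tf_j/(1+Tf_j)$.

We have $0\le s_j\le\min(1,\rho_j)\le\sqrt{\rho_j}$. Concavity of the logarithm gives $f_i\le\rho_i/\log(1+T)$. For large $T$, therefore,
\[
|2s_jX_it_j|\le\frac{2C_0\sqrt{\rho_i\rho_j}}{\sqrt{\log(1+T)}}\le\frac{\sqrt{\rho_i\rho_j}}n .
\]
By the Cauchy--Schwarz inequality, $(m_{ij})\ge\operatorname{diag}(\rho_j)$. Consequently,
\[
\6\alpha+\cJ\6\alpha\ \ge\ \sum_j\frac{\rho_j}{8|q_j|^2}\,\6\6_J|q_j|^2 .
\]
This inequality extends to $U$ by continuity, and its right side is strictly positive on $U$.
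\end{proof}

\subsection{The twisted prism}

We use a standard example of a non-polytopal fan. Let $u_1,u_2,u_3$ span $\R^2$ and have zero sum. Consider the prism in $\R^3$ with vertices $c_i=(u_i,1)$ and $c_{i'}=(u_i,-1)$, $i\in\mathbb Z/3$. Cut its three rectangular faces along the diagonals joining $c_i$ to $c_{(i+1)'}$. The cones over the eight resulting triangles define a complete simplicial fan $\Sigma$ with six rays.

Denote the standard basis of $\R^6$ by $e_i,e_{i'}$. The space $W$ contains $\mathbf 1=(1,\dots,1)$ and the three vectors
\[
v^i=e_{i'}+e_{i+1}-e_i-e_{(i+1)'},\qquad\text{which satisfy}\quad v^1+v^2+v^3=0 .
\]

\begin{proposition}\label{noHKT}
For this fan, $M_\Sigma$ admits no HKT-metric.
\end{proposition}

\begin{proof}
Suppose that $g$ is an HKT-metric. The HKT-condition is linear in $g$ and independent of the basis $I,J,K$ (\cite{V1}, Remark 1.3). So we may average $g$ over the compact group $Sp(1)\times Sp(1)^6\times W/\Gamma$. Here the first factor acts by left multiplication, and the second by coordinatewise right multiplication.

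Each orbit in $(\HH\setminus0)^6$ contains a point with real coordinates. Such a point is fixed by conjugation by unit quaternions, so the quaternionic Hermitian matrix of $g$ is real there. Thus $g$ is determined by the functions $g_{jk}=g(X_j,X_k)$, which are smooth on $U$, $W$-invariant, and depend only on the absolute values of the coordinates. Up to a constant factor, the $(2,0)$-form of $g$ is $\sum g_{jk}\,\varphi_j\wedge\cJ\varphi_k$.

Put $\gamma_k=\sum_jg_{jk}\,dx_j$. By \eqref{structure}, the HKT-condition says that $d\gamma_k=2\gamma_k\wedge dx_k$ for all $k$. That is, the forms $e^{2x_k}\gamma_k$ are closed. We contract them with the Euler field $\sum X_j$, as in the construction of HKT-potentials in \cite{PS}. This field preserves $\gamma_k$, because $\mathbf 1\in W$. Cartan's formula gives $e^{2x_k}\gamma_k=d(e^{2x_k}r_k)$, where $r_k=\frac12\sum_jg_{jk}$. Hence
\begin{equation}\label{gjk}
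g_{jk}=X_jr_k+2\delta_{jk}r_k ,
\end{equation}
and this holds on all of $U$ by continuity. Symmetry of $g$ gives $X_jr_k=X_kr_j$. For $v\in W$, the function $\ell(v)=\sum v_kr_k$ therefore satisfies
\[
X_j\ell(v)=\sum_kv_kX_kr_j=0,
\]
since $r_j$ is $W$-invariant. So $\ell(v)$ is a constant, and it depends linearly on $v$.

The vertices $c_i,c_{i+1},c_{(i+1)'}$ form one of the eight triangles. Take a point of $U$ where exactly these three coordinates vanish. There, the corresponding fields $X_k$ and functions $r_k$ vanish too. Hence the vector field of $v^i$ equals $X_{i'}$ at this point, and $W$-invariance gives $X_{i'}r_{i'}=0$ there. Evaluating at this point and using \eqref{gjk}, we obtain
\[
\ell(v^i)=r_{i'}=\tfrac12\,g(X_{i'},X_{i'})>0 .
\]
This holds for each $i$, which contradicts $v^1+v^2+v^3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For $n=6$, apply Propositions \ref{zero} and \ref{noHKT}. For $n>6$, multiply $M_\Sigma$ by a flat hyperk\"ahler torus. The pullback of the $(2,0)$-form of the torus is numerically positive. An HKT-metric on the product would restrict to one on $M_\Sigma$.
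\end{proof}

\end{document}
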